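\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bR}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bV}{\mathbf V}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sD}{\mathscr D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dw}{\mathsf d}
\newcommand{\wh}{\widehat}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\init}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Unconditional convergence to volume-preserving MCF]{Unconditional convergence of a diffusion-aggregation equation to volume-preserving mean-curvature flow in every dimension}
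\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At large scales, the elliptic-parabolic Patlak-Keller-Segel system with nonlinear diffusion separates into two phases. Mellet and Rozowski showed that the interface moves by volume-preserving mean-curvature flow, provided that no energy is lost in the limit. Jang and Mellet removed this assumption for a congested quadratic pressure law in dimensions two and three. We remove it in every dimension, for a class of laws that contains theirs and all powers $m>2$. The limit is a varifold flow satisfying the sharp dissipation inequality and a weak right-angle condition on the fixed boundary. Under a H\"older condition, which covers the law of Jang and Mellet and the powers $2<m<3$, it is an $L^2$-flow of integral varifolds. As long as a classical solution exists away from the boundary, we also prove that the energy does converge, with a rate. The main tool is a $BV$ estimate for the positive part of the discrepancy.
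\end{abstract}

\maketitle

\section{Introduction}

The elliptic-parabolic Patlak-Keller-Segel system
\[
-\dv(\rho\na f'(\rho))+\dv(\rho\na\phi)=0,\qquad \pa_t\phi-\Delta\phi=\rho-\sigma\phi
\]
describes organisms of density $\rho$ that repel one another through the pressure $f'(\rho)$ and are attracted by a chemical $\phi$ that they emit. The organisms reach equilibrium much faster than the chemical diffuses. Mellet and Rozowski \cite{MR} studied populations of mass $\eps^{-d}$, selecting the solution of the first equation that minimizes $\int f(\rho)-\rho\phi$. Let $g=(f^*)'$ be the derivative of the Legendre transform of $f$. After a parabolic rescaling their model reads
\begin{equation}\tag{$P_\eps$}\label{eq:P}
\begin{cases}
\pa_t\phi-\Delta\phi=\eps^{-2}(\rho-\sigma\phi)&\text{in }(0,T)\times\Omega,\\
\rho=g(\phi-\ell(t)),\quad \int_\Omega\rho(t,x)\,dx=1,\\
\na\phi\cdot\bn=0&\text{on }(0,T)\times\pa\Omega,\\
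\phi(0,\cdot)=\phi^\eps_\init .
\end{cases}
\end{equation}
They proved that solutions with bounded energy $\sJ_\eps$ separate into two phases: along a subsequence, $\rho^\eps\to\theta\chi_{E(t)}$ for a constant $\theta>0$. They then derived the volume-preserving mean-curvature flow
\begin{equation}\tag{$P_0$}\label{eq:P0}
V=-\kappa+\Lambda(t)\quad\text{on }\pa E(t)\cap\Omega,\qquad |E(t)|=1/\theta,
\end{equation}
under the assumption that
\begin{equation}\label{eq:EA}
\int_0^T\sJ_\eps(\phi^\eps(t))\,dt\longrightarrow\gamma\int_0^T\Per(E(t),\Omega)\,dt .
\end{equation}
Here $\gamma$ is the surface tension, defined in \eqref{eq:F}.

To our knowledge, the only result that avoids \eqref{eq:EA} is due to Jang and Mellet \cite{JM}. They obtain an $L^2$-flow of integral varifolds when $d\in\{2,3\}$, $\sigma=1$ and
\begin{equation}\label{eq:fJM}
f(r)=Ar^2\ \text{ on }[0,1],\qquad f=+\infty\ \text{ elsewhere},\qquad 0<A<\tfrac12 .
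\end{equation}
Their theorem covers none of the pressure laws of \cite{MR} and, as they point out, gives no contact angle condition. It relies on a theorem of R\"oger and Sch\"atzle \cite{RS} that is proved only for $d\le3$.

In this paper we derive \eqref{eq:P0} without \eqref{eq:EA}, in every dimension, up to the boundary, and for general pressure laws (Theorem \ref{thm:main}). We also show that \eqref{eq:EA} holds for well-prepared data as long as \eqref{eq:P0} has a classical solution away from $\pa\Omega$, and we give a rate of convergence (Theorem \ref{thm:rate}).

The central difficulty is to control the discrepancy, that is, the difference between the gradient and potential parts of the energy. The usual maximum principle argument is obstructed here by the dependence of the potential on $\ell(t)$. We work at a fixed time instead, and show by an integration by parts that the energy and its dissipation bound the positive part of the discrepancy in $BV(\Omega)$.

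\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements and a comparison with earlier work. Sections \ref{sec:disc} and \ref{sec:slice} concern the energy at a fixed time. Section \ref{sec:flow} derives the limiting flow, and Section \ref{sec:local} proves that it is an integral $L^2$-flow. Section \ref{sec:rate} treats classical solutions.

\section{Main results}\label{sec:results}

Throughout, $d\ge2$, $\sigma>0$, $T<\infty$, and $\Omega\subset\bR^d$ is a bounded connected open set with smooth boundary and outer normal $\bn$. The function $f\colon\bR\to[0,\infty]$ is convex and lower semicontinuous, with $f(0)=0$ and $f=+\infty$ on $(-\infty,0)$. We assume:
\begin{enumerate}[label=\bfseries(H\arabic*)]
\item\label{H1} $f^*\in C^1(\bR)$, and $g=(f^*)'$ satisfies $g(s)=o(s)$ as $s\to+\infty$.
\item\label{H2} There are $a,\theta>0$, with $\theta|\Omega|>1$, such that $W(r):=f(r)+ar-\frac{r^2}{2\sigma}$ is nonnegative and vanishes exactly at $0$ and $\theta$. We set $b:=\theta/\sigma$.
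\item\label{H3} Near $b-a$, the function $g$ is Lipschitz with a constant $\sigma_0<\sigma$.
\end{enumerate}
Note that $g$ is nondecreasing and vanishes on $(-\infty,0]$. One part of the main theorem also uses:
\begin{enumerate}[label=\bfseries(H\arabic*),start=4]
\item\label{H4} Either (a) $g\in C^{0,\alpha}_{\rm loc}(\bR)$ for some $\alpha\in(\frac12,1]$, and $g'\ge c>0$ a.e.\ near $b-a$; or (b) $g$ is Lipschitz on $\bR$ and constant near $b-a$.
\end{enumerate}

A nonlinearity admitted in \cite[Theorem 2.4]{MR} satisfies \ref{H1}--\ref{H3} as soon as its wells are nondegenerate, meaning that $W'(0)>0$ and $W''(\theta)>0$. It then satisfies \ref{H4}(a) if it is uniformly convex, which is the condition under which \cite{MR} proves uniqueness for \eqref{eq:P}. For the power law $f(r)=r^m/(m-1)$ we have $g(s)=c_ms_+^{1/(m-1)}$ and $g'(b-a)=2\sigma/m$. Thus \ref{H1}--\ref{H3} hold for every $m>2$, and \ref{H4}(a) holds for $2<m<3$. The law \eqref{eq:fJM} satisfies \ref{H1}--\ref{H3} and \ref{H4}(b). In all these examples $\theta|\Omega|>1$ is understood, as in \cite{MR,JM}.

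\subsection{The energy at a fixed time}
For $\ell\in\bR$ and $z\ge0$ put
\[
U_\ell(z):=\frac\sigma2z^2-f^*(z-\ell),\qquad
U(z):=U_a(z)=\min_r\Big[W(r)+\frac{(r-\sigma z)^2}{2\sigma}\Big],
\]
and let $\dw(z)$ be the distance from $z$ to $\{0,b\}$. The potential $U$ is nonnegative and vanishes exactly at $0$ and $b$. In particular $g(b-a)=\theta$. Fix $0<\delta_0<\frac14\min(a,b)$ such that \ref{H3}, and \ref{H4} when it is assumed, hold within distance $2\delta_0$ of $b-a$. Then $z\mapsto g(z-a)$ is $\sigma_0$-Lipschitz within distance $2\delta_0$ of each well, and $U''\ge\sigma-\sigma_0$ there. Together with \ref{H1}, this gives
\begin{equation}\label{eq:Uquad}
c\,\dw^2\le U\le C\,\dw^2 .
\end{equation}
We define
\begin{equation}\label{eq:F}
\gamma:=\int_0^b\sqrt{2U},\qquad F(z):=\frac1\gamma\int_0^z\sqrt{2U},\qquad\text{so that}\quad |z-bF(z)|\le C(\dw+\dw^2).
\end{equation}
The Modica-Mortola density and the discrepancy of a function $u$ are
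\[
e_\eps(u):=\frac\eps2|\na u|^2+\frac{U(u)}\eps,\qquad \xi_\eps(u):=\frac\eps2|\na u|^2-\frac{U(u)}\eps .
\]
The following estimate holds for an arbitrary positive potential.

\begin{proposition}[The positive discrepancy]\label{prop:disc}
Let $u\in H^2(\Omega)$ satisfy $\na u\cdot\bn=0$ and take values in a compact interval on which $\wh U$ is positive and $C^1$. For $\eps>0$ set
\[
\wh\xi:=\frac\eps2|\na u|^2-\frac{\wh U(u)}\eps,\qquad w:=\Delta u-\eps^{-2}\wh U'(u).
\]
Then, with a constant that depends only on $\Omega$,
\[
\|\wh\xi_+\|_{BV(\Omega)}\le C\int_\Omega\eps|\na u|^2+\eps w^2\,dx .
\]
\end{proposition}

We call a measure \emph{integral} if it equals $\Theta\,\cH^{d-1}\llcorner\Sigma$, with $\Sigma$ countably $(d-1)$-rectifiable and $\Theta$ a positive integer-valued function.

\begin{theorem}[Equipartition and integrality]\label{thm:slice}
Assume \ref{H1}--\ref{H3}. Let $\eps_n\to0$ and $\lambda_n\in\bR$, and let $u_n\in H^2(\Omega)\cap C^1(\overline\Omega)$ satisfy $\na u_n\cdot\bn=0$. Set $w_n:=\Delta u_n-\eps_n^{-2}U'_{a-\eps_n\lambda_n}(u_n)$, and suppose that for some constant $K$
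\begin{gather}
0\le u_n\le K,\qquad \eps_n\|\na u_n\|_{L^\infty}+\eps_n^{3/2}[\na u_n]_{C^{0,1/2}}\le K,\label{eq:pointwise}\\
|\lambda_n|+\int_\Omega e_{\eps_n}(u_n)+\eps_nw_n^2\,dx\le K.\nonumber
\end{gather}
Then $\xi_{\eps_n}(u_n)\to0$ in $L^1(\Omega)$. If $\gamma^{-1}e_{\eps_n}(u_n)\,dx\wto\mu$ as measures on $\overline\Omega$, then $\mu$ is integral and
\[
\gamma^{-1}\eps_n\na u_n\otimes\na u_n\,dx\wto(\nu\otimes\nu)\,\mu,
\]
where $\nu(x)$ is a unit normal to the approximate tangent plane $T_x\mu$.
\end{theorem}

\subsection{The singular limit}
A \emph{solution} of \eqref{eq:P} is a nonnegative strong solution $\phi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$, with a measurable choice of $\ell$. For existence in the examples above, see \cite[Theorem 2.2]{MR} and \cite[Section 2.1]{JM}. Our results apply to every solution. We write $\lambda:=(a-\ell)/\eps$. The energy is $\sJ_\eps(\phi)=\int_\Omega j_\eps(\phi)\,dx$, where
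\begin{equation}\label{eq:j}
j_\eps(\phi):=\frac\eps2|\na\phi|^2+\frac1\eps\Big[W(\rho)+\frac{(\rho-\sigma\phi)^2}{2\sigma}\Big]
=\frac\eps2|\na\phi|^2+\frac{U_\ell(\phi)}\eps+\lambda\rho\ \ge\ e_\eps(\phi).
\end{equation}
The second equality follows from $f(\rho)+f^*(\phi-\ell)=\rho(\phi-\ell)$. We set
\[
\mu^\eps_t:=\gamma^{-1}e_\eps(\phi^\eps(t))\,dx,\qquad
\mathcal X:=\{X\in C^1(\overline\Omega;\bR^d):X\cdot\bn=0\text{ on }\pa\Omega\}.
\]
An \emph{oriented varifold} is a finite measure in the variables $(x,p)\in\overline\Omega\times\mathbb S^{d-1}$. Its \emph{weight} is its projection on $\overline\Omega$.

\begin{theorem}[Unconditional convergence]\label{thm:main}
Assume \ref{H1}--\ref{H3}. Let $\eps_n\to0$, and let $\phi^{\eps_n}$ be solutions with $\sup_n\sJ_{\eps_n}(\phi^{\eps_n}_\init)<\infty$. Along a subsequence, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
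\item (Phase separation.) There are sets $E(t)$ of finite perimeter and volume $1/\theta$ such that $\phi^{\eps_n}(t)\to b\chi_{E(t)}$ and $\rho^{\eps_n}(t)\to\theta\chi_{E(t)}$ in $L^1(\Omega)$, uniformly on $[0,T]$.

\item (Varifold flow.) Both $\xi_{\eps_n}(\phi^{\eps_n})$ and $(j_{\eps_n}-e_{\eps_n})(\phi^{\eps_n})$ tend to $0$ in $L^1((0,T)\times\Omega)$. There are oriented varifolds $\bV_t$ with weights $\mu_t$, a velocity $V\in L^2(d\bV_t\,dt)$ and a multiplier $\Lambda\in L^2(0,T)$ such that $\mu_t^{\eps_n}dt\wto\mu_t\,dt$ and
\begin{equation}\label{eq:transport}
\int_0^T\!\!\int_{E(t)}\pa_t\zeta\,dx\,dt+\int_{E(0)}\zeta(0)\,dx=-\int_0^T\!\!\int V\zeta\,d\bV_t\,dt
\end{equation}
for all $\zeta\in C^1_c([0,T)\times\overline\Omega)$. For a.e.\ $t$ and all $X\in\mathcal X$,
\begin{gather}
\int p\cdot X\,d\bV_t=\int_{E(t)}\dv X\,dx,\label{eq:compat}\\
\int(I-p\otimes p):DX+V\,p\cdot X\,d\bV_t=\Lambda(t)\int_{E(t)}\dv X\,dx,\label{eq:law}\\
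\mu_t(\overline\Omega)+\int_0^t\!\!\int V^2\,d\bV_s\,ds\le\gamma^{-1}\liminf_{n\to\infty}\sJ_{\eps_n}(\phi_\init^{\eps_n}).\label{eq:EDI}
\end{gather}

\item (Integral $L^2$-flow.) Assume also \ref{H4}. For a.e.\ $t$, we have $\mu_t^{\eps_n}\wto\mu_t$, the measure $\mu_t$ is integral on $\overline\Omega$, and $p\perp T_x\mu_t$ for $\bV_t$-a.e.\ $(x,p)$. Define $v\in L^2(d\mu_t\,dt)$ by letting $v\mu_t$ be the projection of $Vp\,\bV_t$. Then $v\perp T_x\mu_t$ and
\begin{equation}\label{eq:L2flow}
\Big|\int_0^T\!\!\int\pa_t\zeta+v\cdot\na\zeta\,d\mu_t\,dt\Big|\le C\|\zeta\|_{L^\infty}\qquad\forall\,\zeta\in C^1_c((0,T)\times\overline\Omega).
\end{equation}
There is $H\in L^2(d\mu_t\,dt)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:H}
\int\dv_{T_x\mu_t}X\,d\mu_t=-\int H\cdot X\,d\mu_t\quad\forall X\in\mathcal X,\qquad
v=H+\frac{\Lambda}{\Theta}\,\nu_E\,\one_{\Omega\cap\pa^*E(t)} .
\end{equation}
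Here $\Theta$ is the multiplicity of $\mu_t$ and $\nu_E$ is the outer normal of $E(t)$.
\end{enumerate}
\end{theorem}

Part (i) is known \cite{MR,JM} and is included for completeness. By \eqref{eq:compat} we have $|\na\chi_{E(t)}|\le\mu_t$. If \eqref{eq:EA} holds, then these measures are equal, and \eqref{eq:compat} forces $\bV_t=|\na\chi_{E(t)}|\otimes\delta_{\nu_E}$. In that case \eqref{eq:transport} and \eqref{eq:law} reduce to the $BV$ formulation of \cite{MR}.

The fields in $\mathcal X$ need not vanish on $\pa\Omega$. Hence \eqref{eq:law} and \eqref{eq:H} contain the right-angle condition in its varifold form, in which $\mu_t$ may charge $\pa\Omega$ (compare \cite{MT}).

We do not prove (iii) for the power laws with $m\ge3$. Theorem \ref{thm:slice} applies to them, but we have not excluded oscillations of $\mu_t^\eps$ in time. Parts (i) and (ii) and the next theorem hold for all $m>2$.

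\begin{theorem}[Convergence of the energy, with a rate]\label{thm:rate}
Assume \ref{H1}--\ref{H3}. Let $E_*(t)\Subset\Omega$, $t\in[0,T]$, be a smooth solution of \eqref{eq:P0}, and set
\[
\iota_\eps:=\eps+\|\phi^\eps_\init-b\chi_{E_*(0)}\|_{L^1}+\big|\sJ_\eps(\phi_\init^\eps)-\gamma\Per(E_*(0))\big| .
\]
There are $c,C>0$, independent of $\eps$, such that every solution of \eqref{eq:P} with $\iota_\eps\le c$ satisfies, for all $t\in[0,T]$,
\[
\|\phi^\eps(t)-b\chi_{E_*(t)}\|_{L^1}+\|\rho^\eps(t)-\theta\chi_{E_*(t)}\|_{L^1}+\big|\sJ_\eps(\phi^\eps(t))-\gamma\Per(E_*(t))\big|\le C\iota_\eps^{1/2}.
\]
In particular, \eqref{eq:EA} holds whenever the initial data form a recovery sequence for $b\chi_{E_*(0)}$.
\end{theorem}

\subsection{Relationship to prior work}
The closest results are \cite{MR} and \cite{JM}. A conditional result for the fully parabolic system is given in \cite{Ro}. Jang and Mellet write \eqref{eq:P} as a forced Allen-Cahn equation and apply the theory of $L^2$-flows of Mugnai and R\"oger \cite{MuR}. That reduction works because their $g$ is constant near both wells, and we borrow it in case \ref{H4}(b). For the laws of \cite{MR} the forcing does not concentrate on the interface, and a different argument is needed.

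Unconditional convergence of the Allen-Cahn equation to a varifold flow goes back to Ilmanen \cite{Il}. With a volume constraint, Takasao \cite{Ta} treated all dimensions on the torus, for an equation with a penalized multiplier that is designed to preserve the sign of the discrepancy. The formulation in Theorem \ref{thm:main}(ii) is modelled on those of Hensel and Laux \cite{HL} and Poiatti \cite{Po}.

Theorem \ref{thm:slice} is an analogue in every dimension of the theorem of R\"oger and Sch\"atzle \cite{RS}, under the extra bounds \eqref{eq:pointwise}, which parabolic regularity provides. The earlier results in higher dimensions, such as \cite{HT,NW}, need more than an $L^2$ bound on the diffuse curvature. For boundary integrality in the elliptic setting, see \cite{LPS}. Proposition \ref{prop:disc} can be seen as an integral form of Modica's gradient bound \cite{Mo}. Earlier integral estimates of the discrepancy are in \cite{Ch,RS}. We believe that this proposition, its use in Lemma \ref{lem:density}, and Lemma \ref{lem:incr} are new.

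Several other ideas are taken from the literature. The monotonicity formula and the estimate near the wells follow \cite{HT}, and the bound on the boundary energy follows \cite{MT}. The use of \cite{DR} in Section \ref{sec:rect} is in the spirit of \cite{DDG}. Integrality is proved by slicing and Allard's strong constancy lemma \cite{Al86}; see \cite{DP} for a related approach to phase transitions. Theorem \ref{thm:rate} uses the relative energy of Fischer, Laux and Simon \cite{FLS}, which Kroemer and Laux \cite{KL} adapted to a different nonlocal equation.

\section{The discrepancy (Proof of Proposition \ref{prop:disc})}\label{sec:disc}

Let $e^{s\Delta}$ be the Neumann heat semigroup. The functions $e^{s\Delta}u$ are smooth on $\overline\Omega$, satisfy the boundary condition, take values in the same interval as $u$, and converge to $u$ in $H^2$ as $s\to0$. By lower semicontinuity of the $BV$ norm, we may therefore assume that $u$ is smooth.

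Since $\wh U>0$, the gradient of $u$ does not vanish on the compact set $\{\wh\xi\ge0\}$. Near this set define
\[
\nu:=\frac{\na u}{|\na u|},\qquad \Pi:=I-\nu\otimes\nu,\qquad Y:=(\nu\cdot\na)\nu-(\dv\nu)\,\nu .
\]
From $D\nu=\Pi D^2u/|\na u|$ we get $|\na u|^2Y=D^2u\,\na u-\Delta u\,\na u$. Consequently
\begin{equation}\label{eq:gradxi}
\na\wh\xi=\eps|\na u|^2\,Y+\eps w\na u .
\end{equation}
Moreover $Y\cdot\nu=-\dv\nu$, and so
\begin{equation}\label{eq:divY}
\dv Y=\tr\big((D\nu)^2\big)-(\dv\nu)^2=\frac{|\Pi D^2u\,\Pi|^2}{|\na u|^2}-(\dv\nu)^2\ge-|Y|^2 .
\end{equation}
On $\pa\Omega$ the field $\nu$ is tangential. Differentiating $\nu\cdot\bn=0$ along $\nu$ gives $Y\cdot\bn=-\nu\cdot(\nu\cdot\na)\bn$, which is bounded by the curvature of $\pa\Omega$.

Set
\[
\mathsf M:=\int_\Omega\eps|\na u|^2,\quad \mathsf D:=\int_\Omega\eps w^2,\quad
\mathsf I:=\int_{\{\wh\xi>0\}}\eps|\na u|^2|Y|^2,\quad \mathsf G:=\int_\Omega|\na\wh\xi_+| .
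\]
We apply the divergence theorem to the Lipschitz field $\wh\xi_+Y$. By \eqref{eq:gradxi}, \eqref{eq:divY} and $\wh\xi\le\frac\eps2|\na u|^2$,
\[
C\int_{\pa\Omega}\wh\xi_+\ \ge\ \int_{\{\wh\xi>0\}}\na\wh\xi\cdot Y+\wh\xi\dv Y\ \ge\ \mathsf I-\sqrt{\mathsf{I}\,\mathsf{D}}-\tfrac12\mathsf I\ \ge\ \tfrac14\mathsf I-\mathsf D .
\]
Since $\int_\Omega\wh\xi_+\le\mathsf M$, the trace inequality in $W^{1,1}(\Omega)$ yields $\mathsf I\le C(\mathsf D+\mathsf G+\mathsf M)$. By \eqref{eq:gradxi} we also have $\mathsf G\le\mathsf M^{1/2}(\mathsf I^{1/2}+\mathsf D^{1/2})$. Hence $\mathsf G^2\le C\mathsf M(\mathsf D+\mathsf G+\mathsf M)$, which gives $\mathsf G\le C(\mathsf M+\mathsf D)$. \qed

\section{Limits of the energy at a fixed time (Proof of Theorem \ref{thm:slice})}\label{sec:slice}

It suffices to prove the conclusions along a subsequence of any given subsequence, so we extract subsequences freely. Write $e_n=e_{\eps_n}(u_n)$ and $\xi_n=\xi_{\eps_n}(u_n)$. All densities are extended by zero outside $\Omega$. We may assume that $e_n\,dx\wto\gamma\mu$ and $\lambda_n\to\lambda_\infty$. Since $\gamma|\na F(u_n)|\le e_n$, we may also assume, by \eqref{eq:Uquad} and \eqref{eq:F}, that $u_n\to b\chi_E$ in $L^1$ for a set $E$ of finite perimeter.

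Let $\wh U_n:=U_{a-\eps_n\lambda_n}+c_1\eps_n$. For a suitable constant $c_1$ we have $U+\eps_n\le\wh U_n\le U+C\eps_n$ on $[0,K]$, and
\begin{equation}\label{eq:pi}
\pi_n:=\frac{(\wh U_n-U)(u_n)}{\eps_n}=c_1-\lambda_n\int_0^1g(u_n-a+s\eps_n\lambda_n)\,ds\longrightarrow\pi:=c_1\chi_\Omega-\lambda_\infty\theta\chi_E
\end{equation}
in $L^1$. Note that $\pi\in BV(\bR^d)$. Put
\[
\wh e_n:=e_n+\pi_n,\qquad \wh\xi_n:=\xi_n-\pi_n,\qquad \wh T_n:=\wh e_nI-\eps_n\na u_n\otimes\na u_n .
\]
Proposition \ref{prop:disc} and the Sobolev inequality give
\begin{equation}\label{eq:Lp}
\|(\wh\xi_n)_+\|_{L^{d/(d-1)}}\le C .
\end{equation}
In $\Omega$ we have $\dv\wh T_n=-\eps_nw_n\na u_n$. Thus, for all $X\in C^1(\bR^d;\bR^d)$,
\begin{equation}\label{eq:stress}
\int\wh T_n:DX\,dx=\int_\Omega\eps_nw_n\na u_n\cdot X\,dx+\int_{\pa\Omega}\wh e_n\,X\cdot\bn\,d\cH^{d-1}.
\end{equation}
Choosing $X=\bn$ on $\pa\Omega$ shows that $\int_{\pa\Omega}\wh e_n\le C$. Therefore, as measures on all of $\bR^d$,
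\begin{equation}\label{eq:omega}
|\dv\wh T_n|\le\omega_n:=\eps_n|w_n||\na u_n|\,dx+\wh e_n\,\cH^{d-1}\llcorner\pa\Omega,\qquad\omega_n(\bR^d)\le C .
\end{equation}

\subsection{A lower density bound}

\begin{lemma}[Energy near the wells]\label{lem:tail}
For $n$ large and $0<\delta\le\delta_0/2$, we have $\int_{\{\dw(u_n)<\delta\}}e_n\le C\delta$.
\end{lemma}

\begin{proof}
Let $\eta$ be the continuous function that equals $z-z_0$ within distance $\delta$ of each well $z_0$, vanishes on $\{\dw\ge\delta_0\}$, and is affine on the remaining intervals. Multiplying $w_n$ by $\eps_n\eta(u_n)$ gives
\[
\int\eps_n\eta'(u_n)|\na u_n|^2+\eps_n^{-1}\wh U_n'(u_n)\eta(u_n)=-\int\eps_nw_n\eta(u_n).
\]
On the support of $\eta$ we have $|\wh U_n'-U'|\le\sigma_0\eps_n|\lambda_n|$. Since $U$ is convex near the wells, $U'\eta\ge0$ everywhere and $U'\eta\ge U$ on $\{\dw<\delta\}$. Finally $|\eta|\le\delta$, and $|\eta'|\le2\delta/\delta_0$ on $\{\dw>\delta\}$. The estimate follows.
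\end{proof}

\begin{lemma}\label{lem:density}
For $\mu$-a.e.\ $x$, we have $\liminf_{r\to0}r^{1-d}\mu(B_r(x))>0$.
\end{lemma}

\begin{proof}
Let $\wh\mu_n:=\wh e_n\,dx$ and fix $x\in\Omega$. Insert in \eqref{eq:stress} the fields $y\mapsto\eta(|y-x|)(y-x)$, with $\eta$ nonincreasing and tending to $\one_{[0,r)}$. We have $\wh T_n\le\wh e_nI$ and $\tr\wh T_n=(d-1)\wh e_n-\wh\xi_n$. Hence, for a.e.\ $r$,
\begin{equation}\label{eq:mono}
\frac{d}{dr}\frac{\wh\mu_n(B_r(x))}{r^{d-1}}\ge-\frac1{r^d}\int_{B_r(x)}(\wh\xi_n)_+-\frac{\omega_n(B_r(x))}{r^{d-1}} .
\end{equation}
At the scale $r\le1$ we cut the discrepancy at height $r^{-1/2}$. Define
\[
\beta_r:=\omega_n+r^{-1}\wh\xi_n\one_{\{\wh\xi_n>r^{-1/2}\}}\,dx,\qquad
\Phi(r):=r^{1-d}\wh\mu_n(B_r(x))+2|B_1|r^{1/2}.
\]
By \eqref{eq:Lp} and \eqref{eq:omega}, $\beta_r(\bR^d)\le Cr^{q-1}$ with $q=\frac1{2(d-1)}$. The second term of $\Phi$ compensates for the part of the discrepancy below $r^{-1/2}$. Thus \eqref{eq:mono} gives
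\begin{equation}\label{eq:Phi}
\Phi'(r)\ge-r^{1-d}\beta_r(B_r(x))\ge-\frac{\beta_r(B_r(x))}{\wh\mu_n(B_r(x))}\,\Phi(r).
\end{equation}

We now average the coefficient in $x$. Any ball $B_r(y)$ is covered by $C_d$ sets of diameter less than $r$, and each such set lies in $B_r(x)$ for each of its points $x$. Hence $\int_{B_r(y)}\wh\mu_n(B_r(x))^{-1}\,d\wh\mu_n(x)\le C_d$. By Fubini's theorem, for $r_0\le1$ the function
\[
k_n(x):=\int_0^{r_0}\frac{\beta_r(B_r(x))}{\wh\mu_n(B_r(x))}\,dr
\quad\text{satisfies}\quad
\int k_n\,d\wh\mu_n\le C_d\int_0^{r_0}\beta_r(\bR^d)\,dr\le Cr_0^q .
\]

Fix a small $\delta>0$. If $\dw(u_n(x))\ge\delta$, then \eqref{eq:pointwise} and \eqref{eq:Uquad} give $\Phi(\eps_n)\ge c_\delta>0$. Choose $r_0\le\delta$ with $2|B_1|r_0^{1/2}\le c_\delta/6$, and set
\[
G_n:=\{x\in\Omega:\dw(u_n(x))\ge\delta,\ k_n(x)\le1\}.
\]
Lemma \ref{lem:tail} and Chebyshev's inequality give $\int_{\Omega\setminus G_n}e_n\le C\delta^q$. For $x\in G_n$ and $\eps_n\le r\le r_0$, integration of \eqref{eq:Phi} gives $\Phi(r)\ge c_\delta/3$, and so $\wh\mu_n(B_r(x))\ge c_\delta r^{d-1}/6$.

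Let $\mu'\le\mu$ be a weak limit of $\gamma^{-1}e_n\one_{G_n}\,dx$. The complement of its support has $\mu$-measure at most $C\delta^q$. Every point $x$ of the support is a limit of points of $G_n$. Since $\pi_n\le C$, such a point satisfies
\[
\gamma\mu(B_{2r}(x))+Cr^d\ge c_\delta r^{d-1}/6\qquad\text{for }0<r\le r_0 .
\]
The lemma follows by letting $\delta\to0$.
\end{proof}

\subsection{Equipartition and rectifiability}\label{sec:rect}
We use two known theorems.
\begin{itemize}[leftmargin=2em]
\item (De Philippis and Rindler \cite{DR}.) Let $M$ be a $d\times d$ matrix-valued Radon measure on $\bR^d$ whose divergence is a Radon measure. Then $dM/d|M|$ has rank at most $d-1$ almost everywhere with respect to the Lebesgue-singular part of $|M|$.
\item (Allard \cite[5.5]{Al72}.) A $(d-1)$-varifold with locally bounded first variation, whose weight has positive lower $(d-1)$-density almost everywhere, is rectifiable.
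\end{itemize}

By Lemma \ref{lem:density}, $\mu$ is singular with respect to Lebesgue measure. Any weak limit of $(\xi_n)_+\,dx$ is at most $\gamma\mu$, and it is absolutely continuous by \eqref{eq:Lp}. Hence $(\xi_n)_+\to0$ in $L^1$.

Since $\eps_n|\na u_n|^2=e_n+\xi_n$, we may assume that $\eps_n\na u_n\otimes\na u_n\,dx\wto\gamma A\mu$, where $A$ is symmetric, $A\ge0$ and $\tr A\le1$. Then
\[
\wh T_n\,dx\wto\gamma(I-A)\mu+\pi I\,dx .
\]
By \eqref{eq:omega} and $\pi\in BV(\bR^d)$, the divergence of $(I-A)\mu$ is a finite measure. The first theorem shows that $1$ is an eigenvalue of $A$ at $\mu$-a.e.\ point. As $A\ge0$ and $\tr A\le1$, this forces $A=\nu\otimes\nu$ with $|\nu|=1$.

In particular $\int\xi_n\to\gamma\int(\tr A-1)\,d\mu=0$, so $\xi_n\to0$ in $L^1$. The varifold $\mu\otimes\delta_{\nu^\perp}$ has bounded first variation in $\bR^d$. By Lemma \ref{lem:density} and the second theorem, $\mu=\Theta\,\cH^{d-1}\llcorner\Sigma$ is rectifiable and $T_x\mu=\nu(x)^\perp$. It remains to show that $\Theta$ is an integer.

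\subsection{Integrality}
\emph{Step 1: blow-up.} We may assume that $\omega_n\wto\omega$ and that $e_n\one_{\{\dw(u_n)<\delta\}}\,dx\wto\tau_\delta\mu$ for every $\delta\in\{1/i:i\in\mathbb N\}$. By Lemma \ref{lem:tail}, $\tau_\delta$ decreases to $0$ $\mu$-a.e.\ as $\delta\to0$. Hence $\mu$-a.e.\ point $x_0$ has the following properties:
\begin{itemize}[leftmargin=2em]
\item $\mu$ has the tangent plane $\nu(x_0)^\perp$ at $x_0$, with multiplicity $\Theta_0\in(0,\infty)$;
\item $x_0$ is a $\mu$-Lebesgue point of $\nu\otimes\nu$ and of every $\tau_\delta$, and $\tau_\delta(x_0)\to0$;
\item $\omega(B_r(x_0))=O(r^{d-1})$ as $r\to0$.
\end{itemize}
Choose coordinates $(x',x_d)$ in which $x_0=0$ and the tangent plane is $\{x_d=0\}$. If $x_0\in\pa\Omega$, this plane is tangent to $\pa\Omega$, because $\mu$ is supported in $\overline\Omega$.

Take $r_k\to0$ and then $n_k\to\infty$ sufficiently fast. Consider $u_{n_k}(r_k\,\cdot)$ on $\Omega_k:=\Omega/r_k$, with the parameter $\eps_{n_k}/r_k\to0$. We denote the rescaled objects by $u_k,\eps_k,e_k,\xi_k,\wh T_k$. The bounds \eqref{eq:pointwise} are invariant under this scaling. Let $B'$ be the unit ball of $\bR^{d-1}$ and $\mathcal C:=B'\times(-1,1)$. The properties of $x_0$, Section \ref{sec:rect} and \eqref{eq:omega} give
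\begin{gather}
e_k\,dx\wto\gamma\Theta_0\,\cH^{d-1}\llcorner\{x_d=0\},\qquad\int_{\mathcal C}\eps_k|\na_{x'}u_k|^2+|\xi_k|\to0,\label{eq:b1}\\
|\dv\wh T_k|(\mathcal C)\le r_k^{2-d}\omega_{n_k}(B_{2r_k})\to0,\qquad\wh T_k=e_kI-\eps_k\na u_k\otimes\na u_k+O(r_k),\label{eq:b2}\\
\int_{\pa\Omega_k}U(u_k)\le Cr_k^{1-d}\eps_{n_k}\to0,\qquad\limsup_{k}\int_{\mathcal C\cap\{\dw(u_k)<\delta\}}e_k\le C\tau_\delta(x_0).\label{eq:b3}
\end{gather}
Here and below, constants may depend on $x_0$.

\emph{Step 2: most vertical lines carry the energy $\gamma\Theta_0$.} Let $\eta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and set $m_k(x'):=\int\eta(x_d)e_k(x',x_d)\,dx_d$. Then $m_k\wto\gamma\Theta_0$ as measures. Test $\dv\wh T_k$ with horizontal fields $\eta(x_d)X(x')$. By \eqref{eq:b1}, \eqref{eq:b2} and the Cauchy-Schwarz inequality,
\[
\na m_k=\dv M_k+N_k\ \text{ in }B',\qquad\|M_k\|_{L^1(B')}+|N_k|(B')\to0,
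\]
where each $M_k$ is a bounded matrix field and each $N_k$ is a vector measure.

We now follow the proof of the strong constancy lemma \cite{Al86}. Let $\chi\in C_c^\infty(B')$, and let $\Gamma$ be the fundamental solution of the Laplacian in $\bR^{d-1}$. Then
\[
\chi m_k=\na\Gamma*\na(\chi m_k)=D^2\Gamma*(\chi M_k)+\na\Gamma*\big(m_k\na\chi+\chi N_k-M_k\na\chi\big).
\]
The first term tends to $0$ in measure, by the weak $(1,1)$ estimate for singular integrals. The measures in parentheses have a fixed compact support and converge weakly to $\gamma\Theta_0\na\chi$. Since $\na\Gamma\in L^1_{\rm loc}$, the second term converges in $L^1_{\rm loc}$ to $\gamma\Theta_0\chi$. Thus $m_k\to\gamma\Theta_0$ in measure on $\frac12B'$.

\emph{Step 3: counting transitions.} For $x'\in\frac12B'$ and $k$ large, the set $L_k:=\{s\in[-\frac12,\frac12]:(x',s)\in\overline{\Omega_k}\}$ is an interval of length at least $\frac13$. Let $h_k(s):=u_k(x',s)$. By Step 2, \eqref{eq:b1} and \eqref{eq:b3}, along a subsequence and for a.e.\ $x'$,
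\begin{equation}\label{eq:line}
\int_{L_k}e_k\,ds\to\gamma\Theta_0,\qquad\int_{L_k\cap\{|s|\ge1/4\}}e_k\,ds\to0,\qquad\int_{L_k}\eps_k|\na_{x'}u_k|^2+|\xi_k|\,ds\to0,
\end{equation}
and $U(h_k)\to0$ at the endpoint of $L_k$ on $\pa\Omega_k$, if there is one. Fix a small $\delta$. By Fatou's lemma and \eqref{eq:b3}, we can choose such an $x'$ with
\begin{equation}\label{eq:linetail}
\liminf_k\int_{L_k\cap\{\dw(h_k)<\delta\}}e_k\,ds\le C\tau_\delta(x_0).
\end{equation}

For large $k$ we have $\dw(h_k)<\delta$ at both endpoints of $L_k$. At an endpoint $\pm\frac12$, this follows from the second limit in \eqref{eq:line} and the bound $|h_k'|\le K/\eps_k$.

For large $k$ we also have $h_k'\ne0$ on $\{\dw(h_k)\ge\delta\}$. Indeed, near a critical point in this set, \eqref{eq:pointwise} would give $U(h_k)-\frac12\eps_k^2|h_k'|^2\ge c_\delta$ on an interval of length $c_\delta\eps_k$. This contradicts the third limit in \eqref{eq:line}.

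It follows that $\{\dw(h_k)\ge\delta\}$ is a finite union of intervals, on each of which $h_k$ runs monotonically from one of the values $\delta$, $b-\delta$ to the other. Each interval contributes $\gamma_\delta:=\int_\delta^{b-\delta}\sqrt{2U}$ to $\int\sqrt{2U(h_k)}\,|h_k'|\,ds$. Moreover,
\[
0\le e_k-\sqrt{2U(h_k)}\,|h_k'|\le|\xi_k|+\eps_k|\na_{x'}u_k|^2 .
\]
With \eqref{eq:line} and \eqref{eq:linetail}, we conclude that $\operatorname{dist}(\gamma\Theta_0,\gamma_\delta\mathbb Z)\le C\tau_\delta(x_0)$. Letting $\delta\to0$ shows that $\Theta_0$ is an integer. \qed

\section{The limiting flow (Proof of Theorem \ref{thm:main} (i) and (ii))}\label{sec:flow}

We often drop the indices $\eps$ and $n$, and we write $\sD(t):=\int_\Omega\eps|\pa_t\phi|^2\,dx$. Constants may depend on $T$ and on the bound for the initial energy.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Every solution satisfies
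\begin{equation}\label{eq:energy}
\sJ_\eps(\phi(t))+\int_0^t\sD(s)\,ds=\sJ_\eps(\phi_\init)\qquad\text{for all }t\in[0,T].
\end{equation}
If $\eps\le\frac12$ and $t\ge\eps$, then $\phi(t)$ satisfies \eqref{eq:pointwise} with $K$ independent of $\eps$ and $t$.
\end{lemma}

\begin{proof}
Since $\phi\ge0$, we have $g(-\ell)\le1/|\Omega|<g(b-a)$, and hence $-\ell<b-a$. By \ref{H1},
\begin{equation}\label{eq:rhobound}
0\le\rho\le C+\tfrac\sigma2\phi .
\end{equation}
By Young's inequality for $f$ and $f^*$, the density $\rho(t)$ minimizes $\int f(r)-r\phi(t)$ among probability densities $r$. The minimum value $\mathscr K(t)$ therefore satisfies
\[
\mathscr K(t')-\mathscr K(t)\le-\int\rho(t)\big(\phi(t')-\phi(t)\big)\qquad\text{for all }t,t'.
\]
So $\mathscr K$ is absolutely continuous, and letting $t'\to t$ from both sides gives $\mathscr K'=-\int\rho\,\pa_t\phi$ a.e. Differentiating the remaining terms of $\sJ_\eps$, which are quadratic or constant, we obtain \eqref{eq:energy}.

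By \eqref{eq:rhobound} and the comparison principle, $\phi(t)\le C+e^{-\sigma t/(2\eps^2)}e^{t\Delta}\phi_\init$. The energy bounds $\|\phi_\init\|_{L^2}$, so $\|e^{t\Delta}\phi_\init\|_{L^\infty}\le C(1+t^{-d/4})$. Thus $\phi$ and $\rho$ are uniformly bounded for $t\ge\eps/2$. For $0<s\le1$ we have the standard estimates (see \cite[Chapter 3]{Lu})
\[
\|e^{s\Delta}h\|_{C^1}\le Cs^{-1/2}\|h\|_{L^\infty},\qquad\|e^{s\Delta}h\|_{C^{1,1/2}}\le Cs^{-3/4}\|h\|_{L^\infty}.
\]
Duhamel's formula on $(t-\eps^2,t)$ now gives \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $\psi:=F(\phi)$. By \eqref{eq:energy}, \eqref{eq:Uquad}, \eqref{eq:F} and \eqref{eq:j},
\begin{equation}\label{eq:psi}
\|\na\psi\|_{L^1}\le C,\qquad\|\pa_t\psi\|_{L^1}\le C\sD^{1/2},\qquad\|\phi-b\psi\|_{L^1}+\|\rho-\theta\psi\|_{L^1}\le C\eps^{1/2}.
\end{equation}
By the Arzel\`a-Ascoli theorem, a subsequence of $\psi$ converges in $C([0,T];L^1(\Omega))$. Since $\int U(\phi)\le C\eps$, the limit is of the form $\chi_{E(t)}\in BV(\Omega)$. The constraint $\int\rho=1$ gives $|E(t)|=1/\theta$.
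\end{proof}

The computation leading to \eqref{eq:stress}, applied with the potential $U_\ell$ and combined with \eqref{eq:j}, gives for a.e.\ $t$ and all $X\in\mathcal X$
\begin{equation}\label{eq:stress2}
\int_\Omega(jI-\eps\na\phi\otimes\na\phi):DX=\int_\Omega\eps\,\pa_t\phi\,\na\phi\cdot X+\lambda\int_\Omega\rho\dv X .
\end{equation}

\begin{lemma}[The multiplier and equipartition]\label{lem:equi}
For $n$ large and a.e.\ $t$, we have $|\lambda(t)|\le C(1+\sD(t)^{1/2})$. Moreover, $\xi\to0$ and $j-e\to0$ in $L^1((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
For the first claim we argue as in \cite[Proposition 8.2]{MR}. Each $\chi_{E(t)}$ is nonconstant in the connected set $\Omega$. Hence some $X\in C_c^\infty(\Omega;\bR^d)$ satisfies $\theta\int_{E(t)}\dv X>2$. By continuity in $t$, finitely many fields suffice for all $t\in[0,T]$. For large $n$ and each $t$, one of them satisfies $\int\rho\dv X\ge1$, and \eqref{eq:stress2} gives the bound.

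Let $z_n(t):=\int_\Omega|\xi|+(j-e)\,dx\le C$, and fix $R>0$. Take any sequence of times $t_n\ge\eps_n$, outside the null sets on which the equation or the bound just proved fails, with $\sD(t_n)\le R$. By Lemma \ref{lem:apriori}, Theorem \ref{thm:slice} applies to $u_n=\phi^{\eps_n}(t_n)$, with $w_n=\pa_t\phi^{\eps_n}(t_n)$. At these times we also have
\[
j-e=\lambda\int_0^1\big[g(\phi-a+\eps\lambda)-g(\phi-a+s\eps\lambda)\big]\,ds\to0
\]
uniformly in $x$. Thus $z_n(t_n)\to0$. Since $|\{\sD>R\}|\le C/R$, it follows that $\limsup_n\int_0^Tz_n\le C/R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $\nu^\eps:=-\na\phi/|\na\phi|$ where $\na\phi\neq0$. For continuous $\zeta(t,x,p)$ define
\[
\bV^\eps(\zeta):=\frac1\gamma\iint\eps|\na\phi|^2\,\zeta(t,x,\nu^\eps),\qquad
\mathbf W^\eps(\zeta):=\frac1\gamma\iint\eps\,\pa_t\phi\,|\na\phi|\,\zeta(t,x,\nu^\eps).
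\]
Along a subsequence, $\bV^\eps\wto\bV_t\,dt$, because the mass is bounded at each time. We may also assume that $\mathbf W^\eps\wto\mathbf W$, and that $\theta\lambda/\gamma\wto\Lambda$ in $L^2(0,T)$. By Lemma \ref{lem:equi}, $\mu_t^\eps\,dt\wto\mu_t\,dt$.

If $\zeta$ vanishes after time $t$, then $|\mathbf W^\eps(\zeta)|^2\le\gamma^{-1}\bV^\eps(\zeta^2)\int_0^t\sD$. Hence $\mathbf W=V\,\bV_t\,dt$, with
\[
\int_0^t\!\!\int V^2\,d\bV_s\,ds\le\gamma^{-1}\liminf\int_0^t\sD .
\]
By Helly's theorem, we may assume that the monotone functions $\sJ_\eps(\phi(t))$ converge pointwise. By Lemma \ref{lem:equi}, their limit is $\gamma\mu_t(\overline\Omega)$ for a.e.\ $t$. Thus \eqref{eq:energy} gives \eqref{eq:EDI}.

Since $\big(\sqrt\eps|\na\phi|-\sqrt{2U(\phi)/\eps}\big)^2\le2|\xi|$, the three quantities
\[
\gamma\,\pa_t\psi-\eps\,\pa_t\phi\,|\na\phi|,\qquad\gamma\na\psi+\eps|\na\phi|^2\nu^\eps,\qquad j-\eps|\na\phi|^2
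\]
tend to $0$ in $L^1((0,T)\times\Omega)$. The first limit gives \eqref{eq:transport}. The second gives \eqref{eq:compat}, integrated against any continuous function of time. The third, with \eqref{eq:stress2} and the strong convergence of $\rho$, gives \eqref{eq:law} in the same integrated form. Since $\mathcal X$ is separable, both identities hold for a.e.\ $t$ and all $X$.
\end{proof}

\section{The local energy balance (Proof of Theorem \ref{thm:main} (iii))}\label{sec:local}

An average of integral measures need not be integral, so we need compactness of $\mu^\eps_t$ in time. Formally,
\[
\pa_tj=\dv(\eps\,\pa_t\phi\na\phi)-\eps|\pa_t\phi|^2+\lambda\,\pa_t\rho .
\]
The last term has zero integral over $\Omega$, but the dissipation does not control it locally. In case \ref{H4}(a) we bound it through the increments $\delta_h\phi(t):=\phi(t)-\phi(t-h)$.

\begin{lemma}[Time increments]\label{lem:incr}
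Assume \ref{H4}(a). For $n$ large and $0<h\le\eps$,
\[
\|\delta_h\rho\|_{L^2(3\eps,T;L^1(\Omega))}+\|\delta_h\ell\|_{L^2(3\eps,T)}\le C\eps\,(h/\eps)^\alpha .
\]
\end{lemma}

\begin{proof}
Uniformly for $t\ge\eps$, we have $\int g(\phi-a\pm\delta_0)\to g(b-a\pm\delta_0)/\theta$. These limits lie strictly on either side of $1$. Hence $|\ell(t)-a|\le\delta_0$ for $t\ge\eps$ and $n$ large.

Fix $t\ge2\eps$, and use the indices $1$ and $2$ for the times $t-h$ and $t$. Let $S$ be the set of points at which $\phi_1$ and $\phi_2$ are not both within distance $\delta_0$ of the same well. At such a point, the interval between $\phi_1$ and $\phi_2$ lies in $[0,K]$ and meets $\{\dw\ge\delta_0\}$. Therefore $|\delta_h\phi|\le C|\delta_h\psi|$ on $S$. Also, at each point of $S$, either $\dw(\phi_i)>\delta_0$ for some $i$ or $|\delta_h\phi|\ge b/2$. With $\eta_h(t):=\|\delta_h\psi(t)\|_{L^1}$, this gives $|S|\le C(\eps+\eta_h)$. By H\"older's inequality,
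\[
\int_S|\delta_h\phi|^\alpha\le C\big(\eps^{1-\alpha}\eta_h^\alpha+\eta_h\big).
\]
By \eqref{eq:psi}, $\|\eta_h\|_{L^2(2\eps,T)}\le Ch$. The mass $m=\int\phi$ solves $\eps^2m'=1-\sigma m$, so $|m'|\le C$ for $t\ge\eps$. Therefore
\begin{equation}\label{eq:rh}
r_h:=\int_S|\delta_h\phi|^\alpha+\Big|\int_\Omega\delta_h\phi\Big|\qquad\text{satisfies}\qquad\|r_h\|_{L^2(2\eps,T)}\le C\eps\,(h/\eps)^\alpha .
\end{equation}

Let $\tilde\rho:=g(\phi_2-\ell_1)$. The function $\rho_2-\tilde\rho$ has a constant sign, and $\int\rho_2=\int\rho_1$. Hence
\[
\|\rho_2-\tilde\rho\|_{L^1}=\Big|\int\tilde\rho-\rho_1\Big|\le\|\tilde\rho-\rho_1-\sigma_0\delta_h\phi\|_{L^1}+\sigma_0\Big|\int\delta_h\phi\Big| .
\]
Outside $S$ we have $\tilde\rho-\rho_1=k\,\delta_h\phi$ with $0\le k\le\sigma_0$, so that $k+|k-\sigma_0|=\sigma_0$. On $S$ we use the H\"older continuity of $g$. This yields
\begin{equation}\label{eq:contract}
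\|\tilde\rho-\rho_1\|_{L^1}+\|\rho_2-\tilde\rho\|_{L^1}\le\sigma_0\|\delta_h\phi\|_{L^1}+Cr_h .
\end{equation}
The left-hand side is at least $\|\delta_h\rho\|_{L^1}$. It is also at least $c|\delta_h\ell|$, because $g'\ge c$ near $b-a$ and the measure of $\{|\phi_2-b|\le\delta_0\}$ is bounded below.

It remains to estimate $y(t):=\|\delta_h\phi(t)\|_{L^1}$. Kato's inequality, applied to the equation $\eps^2(\pa_t-\Delta)\delta_h\phi+\sigma\delta_h\phi=\delta_h\rho$, and \eqref{eq:contract} give
\[
\eps^2y'+(\sigma-\sigma_0)y\le Cr_h\qquad\text{on }(2\eps,T).
\]
By \eqref{eq:energy}, $\|y\|_{L^2}\le Ch\eps^{-1/2}$, so $y(t_0)\le Ch/\eps$ for some $t_0\in(2\eps,3\eps)$. We integrate from $t_0$ and use Young's convolution inequality to get $\|y\|_{L^2(3\eps,T)}\le Ch+C\|r_h\|_{L^2}$. The lemma now follows from \eqref{eq:rh} and \eqref{eq:contract}.
\end{proof}

\begin{proposition}[Local energy balance]\label{prop:balance}
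Let $\mathfrak e=j$ in case \ref{H4}(a), and $\mathfrak e=e$ in case \ref{H4}(b). For $n$ large and all $\zeta\in C^1_c((4\eps,T-\eps)\times\overline\Omega)$,
\[
\Big|\iint\mathfrak e\,\pa_t\zeta-\eps\,\pa_t\phi\,\na\phi\cdot\na\zeta\Big|\le C\|\zeta\|_{L^\infty}+C\eps\|\pa_t\zeta\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
\emph{Case (a).} We keep the notation of the previous proof. The potential part of $\eps j$ is $Q:=f(\rho)+a\rho-\rho\phi+\frac\sigma2\phi^2$. Since $\phi_i-\ell_i\in\pa f(\rho_i)$,
\[
(\phi_1-\ell_1)\,\delta_h\rho\le\delta_h(f(\rho))\le(\phi_2-\ell_2)\,\delta_h\rho .
\]
It follows that
\[
\big|\delta_hQ-\eps\lambda_2\,\delta_h\rho+\rho_1\delta_h\phi-\tfrac\sigma2\delta_h(\phi^2)\big|\le(\delta_h\phi-\delta_h\ell)\,\delta_h\rho .
\]
The space-time integral of the right-hand side equals $\iint\delta_h\phi\,\delta_h\rho$. For fixed $\eps$ this is $o(h)$, because $\pa_t\phi$ and $\rho$ belong to $L^2$. Multiply the expression inside the absolute value by $\zeta/(\eps h)$, integrate, and let $h\to0$. Using also $\iint\frac\eps2|\na\phi|^2\pa_t\zeta=\iint\eps\,\pa_t\phi\dv(\zeta\na\phi)$ and \eqref{eq:P}, we obtain
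\[
\iint j\,\pa_t\zeta-\eps\,\pa_t\phi\na\phi\cdot\na\zeta=\iint\eps\zeta|\pa_t\phi|^2-\lim_{h\to0}\mathcal I(h),\qquad\mathcal I(h):=\frac1h\iint\zeta\lambda\,\delta_h\rho .
\]

We estimate the limit dyadically, as for a Young integral. By Lemmas \ref{lem:equi} and \ref{lem:incr}, $|\mathcal I(\eps)|\le C\|\zeta\|_{L^\infty}$. For $h\le\eps/2$, a change of variables gives
\[
\mathcal I(2h)-\mathcal I(h)=\frac1{2h}\iint\big[(\zeta\lambda)(t+h)-(\zeta\lambda)(t)\big]\,\delta_h\rho(t).
\]
Since $\delta_h\lambda=-\delta_h\ell/\eps$, the same lemmas show that
\[
|\mathcal I(2h)-\mathcal I(h)|\le C(h/\eps)^{2\alpha-1}\|\zeta\|_{L^\infty}+C\eps\,(h/\eps)^\alpha\|\pa_t\zeta\|_{L^\infty}.
\]
These bounds are summable over $h=2^{-i}\eps$, because $\alpha>\frac12$.

\emph{Case (b).} As in \cite{JM}, set $R:=\eps^{-1}\big(g(\phi-\ell)-g(\phi-a)\big)$. By \eqref{eq:P},
\[
\iint e\,\pa_t\zeta-\eps\,\pa_t\phi\na\phi\cdot\na\zeta=\iint\zeta\,\pa_t\phi\,(\eps\,\pa_t\phi-R).
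\]
It therefore suffices to show that $\eps^{-1}\int_\Omega R^2\le C\lambda^2$. If $\eps|\lambda|\le\delta_0$, then $|R|\le C|\lambda|$, and $R$ vanishes outside the set $\{\dw(\phi)\ge\delta_0\}$, which has measure at most $C\eps$. If $\eps|\lambda|>\delta_0$, we use $\eps R=(\rho-\sigma\phi)+U'(\phi)$ and $|U'|^2\le CU$. The energy bound then gives $\eps^{-1}\int R^2\le C\eps^{-2}\le C\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Fix $\varphi\in C^1(\overline\Omega)$ and an interval $J\Subset(0,T)$. The functions $a_n(t):=\int\varphi\,\mathfrak e\,dx$ are uniformly bounded. Apply Proposition \ref{prop:balance} to $\zeta=\varphi(x)\int_{t-s}^t\vartheta$, where $\vartheta\in C_c(J)$, $|\vartheta|\le1$ and $s>0$ is small. Taking the supremum over $\vartheta$ gives
\[
\int_J|a_n(t+s)-a_n(t)|\,dt\le C_\varphi(s+\eps_n).
\]
By the Kolmogorov-Riesz theorem, $(a_n)$ is precompact in $L^1(0,T)$. We apply this to a countable dense set of functions $\varphi$ and use Lemma \ref{lem:equi}. Along a subsequence, we get $\mu_t^{\eps_n}\wto\mu_t$ for a.e.\ $t$.

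By Fatou's lemma, for a.e.\ $t$ the dissipation $\sD(t)$ is bounded along some further subsequence. Theorem \ref{thm:slice} then shows that $\mu_t$ is integral. Let $\nu_t$ be its unit normal. The same theorem gives, for every $R>0$ and a.e.\ $t$,
\[
\one_{\{\sD(t)\le R\}}\big(\gamma^{-1}\eps\na\phi\otimes\na\phi\,dx-(\nu_t\otimes\nu_t)\mu_t\big)\wto0 .
\]
Integrate in time and let $R\to\infty$. We find that $(p\otimes p)\bV_t$ projects to $(\nu_t\otimes\nu_t)\mu_t$. Hence $p=\pm\nu_t(x)$ for $\bV_t$-a.e.\ $(x,p)$, and $v$ is normal.

By the definition of $V$, we have $-\gamma^{-1}\eps\,\pa_t\phi\na\phi\,dx\,dt\wto v\,\mu_t\,dt$. Thus \eqref{eq:L2flow} follows from Proposition \ref{prop:balance}. Finally, $|\na\chi_{E(t)}|\le\mu_t$ gives $|\na\chi_{E(t)}|=\Theta^{-1}\one_{\Omega\cap\pa^*E(t)}\,\mu_t$. If we define $H$ by the second equation in \eqref{eq:H}, then $H\in L^2(d\mu_t\,dt)$, and the first equation is \eqref{eq:law}.
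\end{proof}

\section{Classical solutions (Proof of Theorem \ref{thm:rate})}\label{sec:rate}

\subsection{The relative energy}
Let $\chi_*:=\chi_{E_*(t)}$, let $\Lambda_*(t)$ be the multiplier of the smooth flow, and put $\lambda_*:=\gamma\Lambda_*/\theta$. Let $s(t,x)$ be the signed distance to $\pa E_*(t)$, positive inside. Choose $r_1>0$ such that $\{|s|\le2r_1\}$ lies in $\Omega$ and $s$ is smooth there. Take $\eta\in C_c^\infty(-r_1,r_1)$ with $\eta(r)=1-r^2$ near $0$ and $0\le\eta(r)<1$ for $r\ne0$. Define
\[
\vartheta:=\int_0^s\eta,\qquad\Xi:=\na\vartheta=\eta(s)\na s .
\]
Let $B$ be a smooth field, compactly supported in $\Omega$, that equals $-\pa_ts\,\na s$ on $\{|s|\le r_1\}$. From $|\na s|=1$ and \eqref{eq:P0} we get
\begin{gather}
\pa_t\vartheta+B\cdot\na\vartheta=0,\qquad\Xi\cdot DB\,\Xi=0,\qquad\int\chi_*\dv B=0,\label{eq:cal1}\\
\dv\Xi+B\cdot\Xi=-\Lambda_*+O(|s|),\qquad\Xi\cdot D\Xi\,\Xi=O(|s|),\qquad1-|\Xi|^2\ge cs^2 .\label{eq:cal2}
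\end{gather}

Recall that $\psi=F(\phi)$, and set
\[
P:=\sqrt{2U(\phi)/\eps},\qquad Z:=\sqrt\eps\,\na\phi-P\,\Xi,\qquad Y:=\sqrt\eps\,(\pa_t\phi+B\cdot\na\phi).
\]
Then $\|P\|_{L^2}\le C$, and
\begin{equation}\label{eq:YZ}
\gamma(\pa_t\psi+B\cdot\na\psi)=PY,\qquad\sqrt\eps\,\pa_t\phi=Y-B\cdot Z-P\,B\cdot\Xi .
\end{equation}
The relative energy and the total error are
\begin{gather*}
\cE:=\int j-\gamma\,\Xi\cdot\na\psi=\int(j-e)+\tfrac12|Z|^2+\tfrac12(1-|\Xi|^2)P^2,\\
\cR:=\eps+\cE+\int|\psi-\chi_*||\vartheta| .
\end{gather*}
By \eqref{eq:cal2}, $\int s^2P^2\le C\cE$. We have $\int(\psi-1)_+\le C\int U(\phi)\le C\eps$ and $|\vartheta|\ge c|s|$. Splitting $\Omega$ at $|s|=\cR^{1/2}$ therefore gives
\begin{equation}\label{eq:L1}
\|\psi-\chi_*\|_{L^1}\le C\cR^{1/2}.
\end{equation}

Next, we have
\[
\sqrt{2U(\phi)}=\sqrt\eps\,(1-|\Xi|^2)P+\eps\,\Xi\cdot\na\phi-\sqrt\eps\,\Xi\cdot Z .
\]
Integrating the middle term by parts, we get $\int\sqrt{U(\phi)}\le C(\eps+\sqrt{\eps\cE})$. By \eqref{eq:j}, $(\rho-\sigma\phi)^2\le2\sigma\big(U(\phi)+\eps(j-e)\big)$. Together with \eqref{eq:F}, these bounds give
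\begin{equation}\label{eq:mass}
\|\phi-b\psi\|_{L^1}+\|\rho-\theta\psi\|_{L^1}\le C\big(\eps+\sqrt{\eps\cE}\big)\le C\cR .
\end{equation}

\subsection{Stability of the multiplier}
We claim that, as long as $\cR$ is below a fixed small constant,
\begin{equation}\label{eq:lambda}
|\lambda-\lambda_*|\le C\big(\|Y\|_{L^2}+\cR^{1/2}\big).
\end{equation}
Take $X=\Xi$ in \eqref{eq:stress2}, and write $\approx$ for equality up to $O(\|Y\|_{L^2}+\cR^{1/2})$. By \eqref{eq:cal2} and \eqref{eq:YZ},
\begin{gather*}
\int j\dv\Xi\approx\gamma\int\dv\Xi\;\Xi\cdot\na\psi,\qquad\int\eps\na\phi\cdot D\Xi\,\na\phi\approx\int P^2\,\Xi\cdot D\Xi\,\Xi\approx0,\\
-\int\eps\,\pa_t\phi\,\na\phi\cdot\Xi\approx\gamma\int(B\cdot\Xi)\,\Xi\cdot\na\psi .
\end{gather*}
Using \eqref{eq:cal2} again and then \eqref{eq:mass}, we find
\[
\lambda\int\rho\dv\Xi\approx-\gamma\Lambda_*\int\Xi\cdot\na\psi\approx\lambda_*\int\rho\dv\Xi .
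\]
Since $\int\rho\dv\Xi=-\theta\Per(E_*(t))+O(\cR^{1/2})$, this proves \eqref{eq:lambda}.

\subsection{The Gronwall argument}
By \eqref{eq:energy},
\[
\cE'=-\sD+\gamma\int\pa_t\psi\dv\Xi-\gamma\int\na\psi\cdot\pa_t\Xi .
\]
By \eqref{eq:cal1}, $-\pa_t\Xi=(B\cdot\na)\Xi+DB^{T}\Xi$. The field $(B\cdot\na)\Xi+\Xi\dv B-DB\,\Xi-B\dv\Xi$ is divergence free with compact support, so its integral against $\na\psi$ vanishes. With $S:=\frac12(DB+DB^T)$, we obtain
\[
\cE'=-\sD+\int PY\dv\Xi+\gamma\int2\na\psi\cdot S\,\Xi-\dv B\;\Xi\cdot\na\psi .
\]
Add the identity \eqref{eq:stress2} with $X=B$. Since $\Xi\cdot S\,\Xi=0$, we have
\[
2\gamma\na\psi\cdot S\,\Xi-\eps\na\phi\cdot S\na\phi=-Z\cdot SZ .
\]
Using \eqref{eq:YZ}, we arrive at
\[
\cE'=-\int Y^2+\int Y\,B\cdot Z+\int PY(\dv\Xi+B\cdot\Xi)-\lambda\int\rho\dv B+O(\cE).
\]

Let $\mathcal M:=\int(\theta\psi-\rho)=\theta\int\psi-1$. By \eqref{eq:YZ}, $-\Lambda_*\int PY=-\lambda_*\mathcal M'+\lambda_*\int\theta\psi\dv B$. Hence \eqref{eq:cal2} and \eqref{eq:mass} give
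\[
(\cE+\lambda_*\mathcal M)'\le-\frac12\int Y^2+(\lambda_*-\lambda)\int\rho\dv B+C\cR .
\]
By \eqref{eq:cal1}, \eqref{eq:L1} and \eqref{eq:mass}, we have $|\int\rho\dv B|\le C\cR^{1/2}$. As long as \eqref{eq:lambda} holds, the right-hand side is therefore at most $-\frac14\int Y^2+C\cR$.

The quantity $\mathcal F:=\int(\chi_*-\psi)\vartheta$ differs from $\int|\psi-\chi_*||\vartheta|$ by at most $C\int(\psi-1)_+\le C\eps$. Since $\vartheta$ is transported by $B$ and vanishes on $\pa E_*(t)$,
\[
\mathcal F'=\int(\chi_*-\psi)\,\vartheta\dv B-\frac1\gamma\int\vartheta PY\le\frac14\int Y^2+C\cR .
\]

Set $\mathcal G:=\cE+\lambda_*\mathcal M+\mathcal F+C_1\eps$. For $C_1$ large, \eqref{eq:mass} shows that $c\cR\le\mathcal G\le C\cR$. We have proved that $\mathcal G'\le C\mathcal G$ as long as $\mathcal G$ is below a fixed constant.

At every time,
\begin{equation}\label{eq:last}
\sJ_\eps(\phi)-\gamma\Per(E_*)=\cE-\gamma\int(\psi-\chi_*)\dv\Xi .
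\end{equation}
At $t=0$, \eqref{eq:F} and $\dw(\phi)\le|\phi-b\chi_*|$ give $\|\psi-\chi_*\|_{L^1}\le C\iota_\eps$. With \eqref{eq:last}, this yields $\mathcal G(0)\le C\iota_\eps$. If $\iota_\eps$ is small, Gronwall's lemma and the continuity of $\mathcal G$ give $\cR\le C\iota_\eps$ on $[0,T]$. The theorem follows from \eqref{eq:L1}, \eqref{eq:mass} and \eqref{eq:last}. \qed

\end{document}
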